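\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{The number of symbols that forces a transversal in a row-Latin array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A {\it row-Latin} array has distinct symbols within each of its rows.
  A {\it transversal} of an $n\times n$ array is a set of $n$ entries
  that repeats no row, column or symbol. We prove that, for all large
  $n$, an $n\times n$ row-Latin array with no transversal has at most
  $(n-1)\lfloor n/2\rfloor+1$ distinct symbols. This is best possible,
  and for even $n$ the extremal array is unique. The main step is to
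  show that every row-Latin array with no transversal has
  $(\frac12-o(1))n$ columns that together contain at most $n^{39/20}$
  distinct symbols. We also show that $\varepsilon n^2$ symbols force a
  partial transversal of length $n-\lfloor1/\varepsilon\rfloor+1$ when
  $n$ is large. Finally, we check that the exact formula holds for
  $2\le n\le4$ and fails for $n=5$.
\end{abstract}

\section{Introduction}

An {\it entry} of an array $A$ consists of a row $i$, a column $j$ and
the symbol $A_{ij}$. A {\it partial transversal} is a set of entries
with distinct rows, distinct columns and distinct symbols, and its
{\it length} is the number of entries. We say that it {\it uses} these
rows and symbols and {\it covers} these columns. It is a
{\it transversal} if it covers every column, and a {\it near
  transversal} if it covers all columns but one. An array is
{\it row-Latin} if the symbols in each row are distinct, and
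{\it Latin} if the same also holds for each column. A symbol is a
{\it singleton} if it occurs just once in the array, and is otherwise a
{\it clone}. For background on transversals, see \cite{Wan11}.

How many distinct symbols force a transversal? Let $\ell(n)$ be the
least integer $N\ge n$ such that $N$ or more distinct symbols guarantee
a transversal in an $n\times n$ Latin array. Define $\ell_r(n)$ in the
same way for row-Latin arrays. Akbari and Alipour \cite{AA04}
conjectured that $\ell(n)\le n^2/2$ for $n\ge3$. The first bounds of the
form $cn^2$ with $c<1$ are due to Best, Hendrey, Wanless, Wilson and
Wood \cite{BHWWW} and to Bar\'at and Nagy \cite{BN19}. Subquadratic
bounds were then found by Montgomery, Pokrovskiy and Sudakov \cite{MPS19}
and by Keevash and Yepremyan \cite{KY20}. After a further improvement in
\cite{KPSY22}, Montgomery \cite{Mon23} proved that $\ell(n)\le250n$ for
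large $n$.

These subquadratic bounds depend on the columns being Latin. In a
row-Latin array one symbol may fill a whole column, and the answer
really is quadratic. The best bounds that we know of are
\begin{equation}\label{e:old}
\tfrac12n^2-O(n)<\ell_r(n)\le\big\lceil\tfrac14(5-\sqrt5)n^2\big\rceil
\approx0.691n^2,
\end{equation}
due to Bar\'at and Wanless \cite{BW14} and to Best et al.\ \cite{BHWWW},
respectively. The lower bound can be seen by padding an example of
Drisko \cite{Dri98} with singletons. We record the precise count.

\begin{proposition}\label{p:lower}
For every $n\ge2$, we have $\ell_r(n)\ge(n-1)\lfloor n/2\rfloor+2$.
\end{proposition}

\begin{proof}
Let $b=\lceil n/2\rceil+1$. In the first $b$ columns, put
$(1,2,\dots,b)$ in $\lceil n/2\rceil$ of the rows and $(2,\dots,b,1)$ in
the others. Fill the remaining columns with singletons. If a transversal
takes a row of the second kind in one of the first $b$ columns, then it
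must do so in the next of these columns, in cyclic order. Hence it takes
$b$ rows of the same kind, which is impossible. The number of symbols is
$b+n(n-b)=(n-1)\lfloor n/2\rfloor+1$.
\end{proof}

We close the gap in (\ref{e:old}) by proving that
\begin{equation}\label{e:main}
\ell_r(n)=(n-1)\lfloor n/2\rfloor+2
\end{equation}
for all large $n$. We also explain why row-Latin arrays behave so
differently from Latin ones. In the example above, half of the columns
contain very few symbols. In Section~\ref{s:sub}, we prove that this
feature is unavoidable: every large transversal-free row-Latin array has
at least $n/2-n^{19/20}$ columns that together contain at most
$n^{39/20}$ symbols. Thus a subquadratic bound does hold for row-Latin
arrays, provided it is imposed on every set of about half the columns.

A conjecture of Aharoni and Berger \cite{AB09} would imply that every
square row-Latin array has a near transversal. We do not prove this.
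However, Section~\ref{s:sub} shows that $\varepsilon n^2$ symbols give a
partial transversal that misses fewer than $1/\varepsilon$ columns.

In Section~\ref{s:exact}, we study minimal obstructions with slightly
more than $n/2$ columns. This yields (\ref{e:main}) and the form of the
extremal arrays. In Section~\ref{s:small}, we show that (\ref{e:main})
is true for $2\le n\le4$ but false for $n=5$.

\section{A Subquadratic Bound}\label{s:sub}

In this section we find long partial transversals in arrays that do not
have too many columns with few symbols. Those columns are covered first,
and the partial transversal is then extended one column at a time.

Our tool for extending is the following lemma. It adapts an augmenting
argument that goes back to Woolbright \cite{Woo78} and Drisko
\cite{Dri98}; see also \cite{AKZ18,BGS17}. The important point for us is
that a covered column never becomes uncovered.

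\begin{lemma}\label{l:grow}
Let $A$ be a row-Latin array, not necessarily square, and let $Z$ be a
set of symbols of which at most $z$ occur in any one row. Let $T$ be a
partial transversal that avoids $Z$, and let $W$ be the set of columns
it covers. Let $U$ be a set of rows unused by $T$, and suppose that
$s|U|>|W|$. Then there is a row $i\in U$ such that the following holds
for every column $j\notin W$, with fewer than $s+z$ exceptions. The
entry $(i,j,A_{ij})$ belongs to a partial transversal that avoids $Z$,
covers exactly $W\cup\{j\}$, and lies in the rows of $T$ and $U$.
\end{lemma}

\begin{proof}
We examine the rows of $U$ in turn, and build a set $B\subseteq W$. Let
$Q$ be the set of symbols that $T$ uses in the columns $W\setminus B$.
We maintain the following property. For every symbol $y\notin Q$, there
is a partial transversal $T^y$ that covers exactly $W$, avoids
$Z\cup\{y\}$, agrees with $T$ on $W\setminus B$, and lies in the rows of
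$T$ and the rows already examined. Initially $B=\emptyset$ and $T^y=T$.

Let $i$ be the next row. If $j\notin W$ and $y=A_{ij}\notin Q\cup Z$,
then $T^y\cup\{(i,j,y)\}$ is a partial transversal of the required kind.
So if row $i$ does not satisfy the conclusion, then it has at least
$s+z$ symbols of $Q\cup Z$ outside $W$. It has at most $|Q|+z$ such
symbols in total, and $|W\setminus B|=|Q|$. Hence there are at least $s$
columns $j\in W\setminus B$ for which $y=A_{ij}\notin Q\cup Z$. For each
of them, replacing the entry of $T^y$ in column $j$ by $(i,j,y)$
releases the symbol that $T$ uses in column $j$. We may therefore add
all these columns to $B$. Since $s|U|>|W|$, this cannot happen for every
row of $U$.
\end{proof}

In particular, we recover a bound of Bar\'at, Gy\'arf\'as and S\'ark\"ozy
\cite{BGS17}. The case $t=1$ is Drisko's theorem \cite{Dri98}.

\begin{corollary}\label{c:bgs}
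Let $t$ be a positive integer. If an $m\times b$ row-Latin array has no
partial transversal of length greater than $b-t$, then
$(t+1)b\ge t(m+t+1)$.
\end{corollary}

\begin{proof}
Let $T$ be a longest partial transversal. It leaves at least $t$ columns
uncovered and cannot be improved. So Lemma~\ref{l:grow}, with $z=0$ and
$s=t$, gives $t(m-|T|)\le|T|$. Now use $|T|\le b-t$.
\end{proof}

For the rest of this section, $A$ is an $n\times n$ row-Latin array and
$n$ is large. Put
\[
x=n^{1/20},\quad d=\lfloor n/x\rfloor,\quad p=\frac1{10x},\quad
F=\frac{pd}4,\quad\tau=\Big\lceil\frac{5n}F\Big\rceil,\quad G=\frac F\tau.
\]
Thus $F=\Theta(x^{18})$, $\tau=\Theta(x^2)$ and $G=\Theta(x^{16})$. All
implied constants are absolute.

Lemma~\ref{l:grow} needs many uncovered columns and several unused rows.
To keep a supply of uncovered columns, we set aside some entries with
distinct symbols that can finish the partial transversal in many ways.
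This is an absorption argument, and a reserve with a similar purpose
appears in \cite{KY20}. The entries set aside will be called
\emph{marked}. We say that a set $R$ of rows can be \emph{matched into}
a set $X$ of columns if there is a partial transversal of marked entries
that uses exactly the rows $R$ and covers only columns in $X$.

\begin{lemma}\label{l:absorb}
There is a set $C$ of columns, containing at most $n^2/x$ distinct
symbols, with the following property. If $|C|\le n-n/x$, then we can
mark some entries, partition the columns outside $C$ into sets
$E,D_1,\dots,D_\tau$, and choose disjoint sets of rows
$R_0,\dots,R_\tau$ of total size at most $3pn$, so that:
\begin{enumerate}[\rm(a)]
\item The marked entries have distinct symbols. The set $\Pi$ of these
  symbols has no member occurring in $C$, and at most $2\sqrt n$ members
  occurring in any one row.
\item For $1\le h\le\tau$, we have $|D_h|=|R_h|+1>G$, and $R_h$ can be
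  matched into $D_h\setminus\{j\}$ for every $j\in D_h$.
\item The set $R_0$ can be matched into $E$. If it can be matched into
  $E'\subseteq E$ and $|E'|>|R_0|$, then it can be matched into
  $E'\setminus\{j\}$ for more than $F$ columns $j\in E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(X)$ be the number of distinct symbols in a set $X$ of columns,
and choose $C$ to maximise $d|C|-N(C)$. Comparison with the empty set
gives $N(C)\le dn\le n^2/x$. If $X$ is disjoint from $C$, then
comparison with $C\cup X$ shows that at least $d|X|$ symbols occur in
$X$ but not in $C$. By Hall's theorem, we can therefore select $d$
entries in each column outside $C$, so that their symbols are all
distinct and none occurs in $C$. Call these entries \emph{fresh}.

Independently assign each row to at most one of the sets
$I_0,\dots,I_\tau$, choosing $I_0$ with probability $p$ and each other
set with probability $p/\tau$. By Chernoff's bound, we may fix an
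outcome in which at most $3pn$ rows are assigned, and every column
outside $C$ has at least $2F$ fresh entries in $I_0$ and at least $2G$
in each other $I_h$.

Now mark each fresh entry independently with probability $n^{-1/2}$.
Then (a) holds with probability $1-o(1)$. Regard the marked entries as
the edges of a bipartite graph between rows and columns. We claim that,
with probability $1-o(1)$, every set $X$ of columns outside $C$ has at
least $|X|$ neighbours in $I_h$, provided that $|X|\le F$ if $h=0$, and
$|X|\le G$ if $h\ge1$. Indeed, if $|X|=s$ and we exclude any $s-1$ rows,
then $X$ still has at least $sG$ fresh entries in $I_h$. So the claim
fails with probability at most
\[
(\tau+1)\sum_{s\ge1}n^{2s}\exp\big(-sG/\sqrt n\,\big)=o(1).
\]
Fix a marking for which (a) and the claim both hold.

For $h=1,\dots,\tau$ in turn, let $D_h$ be a minimal set of columns
outside $C\cup D_1\cup\dots\cup D_{h-1}$ that has fewer than $|D_h|$
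neighbours in $I_h$. Let $R_h$ be the set of these neighbours.
Minimality gives $|D_h|=|R_h|+1\le|I_h|+1$. There are at least
$n/x>3pn+\tau$ columns outside $C$, so more than $|I_h|$ columns are
available at step $h$, and $D_h$ exists. Part (b) follows from
minimality, Hall's theorem and the claim.

Let $E$ consist of the remaining columns outside $C$, and let $R_0$ be
the set of rows in a maximum matching between $I_0$ and $E$. Suppose
that $M$ matches $R_0$ into $E'$ and misses $j_0\in E'$. Let
$X\subseteq E'$ be the set of columns reachable from $j_0$ by
$M$-alternating paths between $I_0$ and $E$. Since $M$ is a maximum
matching, it matches every neighbour of $X$ in $I_0$ to a column of
$X\setminus\{j_0\}$. The claim now gives $|X|>F$. Switching along an
alternating path frees any chosen column of $X$, which proves (c).
\end{proof}

Suppose that $|C|\le n-n/x$, and fix the objects given by
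Lemma~\ref{l:absorb}. Call a row \emph{ordinary} if it lies outside
$R_0\cup\dots\cup R_\tau$. Lemma~\ref{l:grow} will stop working when
about $\tau$ ordinary rows remain unused. At that point, each set $D_h$
must accept one more ordinary row. We prepare for this by reserving a
few symbols, as in the sampling trick of Munh\'a Correia, Pokrovskiy and
Sudakov \cite{MCPS23}. In our setting the reserved symbols cannot be
chosen at random, since they might be needed to cover $C$.

Let $r=G^2/(64n)$. A symbol is \emph{frequent in $D_h$} if it occurs at
least $r$ times in the columns $D_h$. For a set $\Sigma$ of symbols, let
$U_h(\Sigma)$ be the set of ordinary rows that contain, within the
columns $D_h$, no symbol of $\Sigma$ and fewer than $G/4$ symbols that
are not frequent in $D_h$.

\begin{lemma}\label{l:reserve}
Let $t$ be a positive integer, and suppose that $|C|\le tn/(t+1)-n/x$.
There are disjoint sets of symbols $\Sigma_1,\dots,\Sigma_\tau$,
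disjoint from $\Pi$ and of total size $o(G)$, such that
$|U_h(\Sigma_h)|<G/4$ for every $h$. Moreover, some partial transversal
of length greater than $|C|-t$ lies in the ordinary rows and the columns
$C$, and avoids every $\Sigma_h$.
\end{lemma}

\begin{proof}
Let $\theta=r/(8n)=\Theta(x^{-8})$, let
$\sigma=\lceil\theta^{-1}\log n\rceil$, and let
$L=\lceil5n/G\rceil=\Theta(x^4)$. Form a set $Y$ by including each
ordinary row independently with probability $p$. There are at most
$\tau(n^2+1)^\sigma=\exp(O(x^8\log^2n))$ pairs $(h,\Sigma)$ with
$|\Sigma|\le\sigma$, whereas $pG=\Theta(x^{15})$. By Chernoff's bound,
we may fix $Y$ so that $|Y|\le2pn$ and
\begin{equation}\label{e:sample}
|U_h(\Sigma)\cap Y|\ge pG/8\quad\text{whenever }|\Sigma|\le\sigma
\text{ and }|U_h(\Sigma)|\ge G/4.
\end{equation}
The number $m$ of ordinary rows outside $Y$ is at least $n-n/(2x)$, so
$(t+1)|C|<tm$. By Corollary~\ref{c:bgs}, these rows contain a partial
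transversal $T$ whose set of columns $W\subseteq C$ satisfies
$|W|>|C|-t$.

Start with every $\Sigma_h$ empty, and write
$Z=\Pi\cup\Sigma_1\cup\dots\cup\Sigma_\tau$. As long as some $h$ has
$|U_h(\Sigma_h)|\ge G/4$, we perform a round that adds one symbol to
$\Sigma_h$ and modifies $T$. Throughout, $T$ covers exactly $W$ and
avoids $Z$. In each round it gains at most $L$ new rows, all from $Y$.
We will see that no $h$ needs more than $\sigma$ rounds. Hence every row
contains at most $2\sqrt n+\tau\sigma=O(x^{10}\log n)=o(G)$ symbols of
$Z$, and $T$ uses at most $\tau\sigma L=O(x^{14}\log n)=o(pG)$ rows of
$Y$.

Consider a round for $h$, and let $V=U_h(\Sigma_h)\cap Y$. By
(\ref{e:sample}), $|V|\ge pG/8$. Call a symbol $y\notin Z$
\emph{releasable} if some partial transversal covers exactly $W$, avoids
$Z\cup\{y\}$, and lies in the rows of $T$ and at most $L$ further rows
of $Y$. Apply Lemma~\ref{l:grow} with $s=G/4$ to any $L$ rows of $V$
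that are unused by $T$. Deleting $(i,j,A_{ij})$ from the resulting
partial transversals, we see that one of these rows has releasable
symbols in all but at most $G/2$ columns of $D_h$. As the $L$ rows were
arbitrary, at least $|V|-o(pG)-L\ge|V|/2$ rows of $V$ have this
property.

Within $D_h$, each such row has at least $|D_h|-3G/4\ge|D_h|/4$ symbols
that are both releasable and frequent in $D_h$. At most $n|D_h|/r$
symbols are frequent in $D_h$. So some releasable symbol $y$ occurs
within $D_h$ in at least
\[
\frac{|V|}2\cdot\frac{|D_h|}4\cdot\frac r{n|D_h|}=\theta|V|
\]
rows of $V$. Add $y$ to $\Sigma_h$, and replace $T$ by a partial
transversal witnessing that $y$ is releasable. This completes the round.
After $\sigma$ rounds for the same $h$, we would have
$|U_h(\Sigma_h)\cap Y|\le n(1-\theta)^\sigma\le1$. By (\ref{e:sample}),
no further round for $h$ is then needed.
\end{proof}

We can now prove the first of our main results.

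\begin{theorem}\label{t:sub}
The following holds for all large $n$ and every positive integer $t$. If
an $n\times n$ row-Latin array has no partial transversal of length
greater than $n-t$, then some set of more than $tn/(t+1)-n^{19/20}$
columns contains at most $n^{39/20}$ distinct symbols.
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{l:absorb}, and suppose that
$|C|\le tn/(t+1)-n/x$. We will find a partial transversal of length
greater than $n-t$. Take $\Sigma_1,\dots,\Sigma_\tau$ and the partial
transversal $T$ from Lemma~\ref{l:reserve}. Then $T$ avoids
$Z=\Pi\cup\Sigma_1\cup\dots\cup\Sigma_\tau$, and each row contains
$o(G)$ symbols of $Z$. The number of ordinary rows is
\begin{equation}\label{e:ordinary}
|C|+|E|-|R_0|+\tau.
\end{equation}
We extend $T$ in two stages, using only ordinary rows.

In the first stage, let $E'$ be the set of uncovered columns of $E$. We
ensure that $T$ avoids $Z$ and that $R_0$ can be matched into $E'$.
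Suppose that $|E'|>|R_0|$. By (\ref{e:ordinary}), at least $\tau$
ordinary rows are unused. Lemma~\ref{l:grow} with $s=F/4$ lets us cover
any one further column, with fewer than $F/4+o(G)$ exceptions. By
Lemma~\ref{l:absorb}(c), we can choose this column $j\in E'$ so that
$R_0$ can be matched into $E'\setminus\{j\}$. Repeat until $|E'|=|R_0|$.

In the second stage, we cover one column of $D_h$, for $h=1,\dots,\tau$
in turn. Before step $h$, the partial transversal $T$ will avoid
$\Pi\cup\Sigma_h\cup\dots\cup\Sigma_\tau$. Call a symbol \emph{spare} if
it is neither in $Z$ nor used by $T$. Call an ordinary row \emph{ready}
if, within $D_h$, it contains a symbol of $\Sigma_h$ or two spare
symbols.

If an ordinary row is not ready, then $T$ uses all but $o(G)$ of its
symbols in $D_h$. Unless the row belongs to $U_h(\Sigma_h)$, at least
$G/8$ of these used symbols are not frequent in $D_h$. The symbols of
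$T$ that are not frequent in $D_h$ occupy at most $nr$ cells of $D_h$.
So fewer than $G/4+8nr/G=3G/8$ ordinary rows are not ready.

By (\ref{e:ordinary}), there is an unused ordinary row $i$. If it is
ready, then add an entry of row $i$ in $D_h$ whose symbol is spare or in
$\Sigma_h$. Otherwise, at least $G-o(G)$ symbols of $T$ occur in
uncovered columns of row $i$. Since $T$ has as many symbols as columns,
row $i$ then has at least $G-o(G)$ spare symbols in covered columns. So
we can choose a covered column $j$ such that $A_{ij}$ is spare and the
row $i'$ that $T$ uses in column $j$ is ready. Replace the entry of $T$
in column $j$ by $(i,j,A_{ij})$. Then add an entry of row $i'$ in $D_h$
whose symbol is either in $\Sigma_h$ or a spare symbol other than
$A_{ij}$. This completes step $h$.

At the end, $T$ avoids $\Pi$. Add marked entries that match $R_0$ into
$E'$, and each $R_h$ into the uncovered part of $D_h$. The result is a
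partial transversal that covers every column outside $C$ and more than
$|C|-t$ columns of $C$.
\end{proof}

For $t=1$, the array in Proposition~\ref{p:lower} shows that the
proportion $1/2$ cannot be increased. We have not tried to optimise the
exponents.

\begin{corollary}\label{c:partial}
Fix $\varepsilon\in(0,1]$. For all large $n$, every $n\times n$
row-Latin array with at least $\varepsilon n^2$ distinct symbols has a
partial transversal of length $n-\lfloor1/\varepsilon\rfloor+1$.
\end{corollary}

\begin{proof}
Otherwise, Theorem~\ref{t:sub} with $t=\lfloor1/\varepsilon\rfloor$
bounds the number of symbols by
$n^2/(t+1)+2n^{39/20}<\varepsilon n^2$.
\end{proof}

\section{The Exact Bound}\label{s:exact}

Proposition~\ref{p:lower} and Corollary~\ref{c:partial} already give
$\ell_r(n)=(\frac12+o(1))n^2$. In this section we remove the error term.
We use two refinements of Drisko's theorem. Both were stated for
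matchings in bipartite graphs, and they apply here because each row of a
row-Latin array is a matching between columns and symbols. The first is
due to Aharoni, Kotlar and Ziv \cite{AKZ18}.

\begin{theorem}\label{t:akz}
Let $b\ge2$. Up to permuting columns and renaming symbols, a
$(2b-2)\times b$ row-Latin array with no transversal has $b-1$ rows
equal to $(1,2,\dots,b)$ and $b-1$ rows equal to $(2,\dots,b,1)$.
\end{theorem}

Aharoni, Berger, Kotlar and Ziv \cite{ABKZ18} proved that if
$M_1,\dots,M_{2w-1}$ are matchings in a bipartite graph with
$|M_i|\ge\min(i,w)$ for all $i$, then there are $w$ disjoint edges
representing $w$ different $M_i$. We need only the following special
case.

\begin{theorem}\label{t:abkz}
Take a row-Latin array with $w$ columns and at least $2w-1$ rows, and
let $q<w$. Delete entries from at most $q$ rows, leaving at least $q$
entries in each of them. Then the remaining entries contain a
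transversal.
\end{theorem}

The next lemma uses the multicoloured paths of \cite{AKZ18}.

\begin{lemma}\label{l:paths}
Let $T$ be a near transversal of a row-Latin array, with symbol set $S$
and with $f$ unused rows. Suppose that no transversal uses every symbol
of $S$. Then:
\begin{enumerate}[\rm(a)]
\item Each row unused by $T$ contains at least $f$ symbols of $S$.
\item There are at least $2f$ rows, each of which is unused by some near
  transversal with symbol set $S$.
\item There are at least $2f$ rows, each of which is unused by some near
  transversal that covers the same columns as $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_0$ be the uncovered column. Form a digraph whose vertices are the
columns and one extra vertex $\omega$. For each unused row $i$ and each
column $j$, draw an arc of colour $i$ from $j$. It goes to the column in
which $T$ uses the symbol of cell $(i,j)$, or to $\omega$ if that symbol
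is not in $S$. In any one colour, each column has out-degree one and
in-degree at most one, and $j_0$ has in-degree zero. So each colour
contains a path from $j_0$ to $\omega$.

A path is \emph{rainbow} if its arcs have distinct colours. To switch
along such a path, delete the entries of $T$ in the columns on the path,
and insert cell $(i,j)$ for each arc of the path that has colour $i$ and
leaves $j$. A rainbow path from $j_0$ to $\omega$ would give a
transversal using all of $S$, so there is none. Let $j\ne j_0$ be a
column. A rainbow path from $j_0$ to $j$ gives a near transversal with
symbol set $S$ that misses $j$. A rainbow path from $j$ to $\omega$
gives a near transversal that misses $j_0$. In both cases, the row that
$T$ uses in column $j$ becomes unused.

Start with the set $\{j_0\}$ and take the colours one at a time. The
path in the current colour has an arc leaving the current set, and we
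add the head of that arc to the set. Every vertex added is reached from
$j_0$ by a rainbow path in the colours taken so far, so it is not
$\omega$. Taking all $f$ colours proves (b). Taking all colours except
$i$ gives $f$ near transversals, including $T$, that have symbol set
$S$, do not use row $i$, and miss different columns. Row $i$ must have a
symbol of $S$ in each of those columns, which proves (a). For (c), grow
the set backwards from $\{\omega\}$ in the same way.
\end{proof}

\subsection{Critical Arrays}

A row-Latin array is \emph{critical} if it has no transversal, but each
column is missed by some near transversal. In this subsection, $K$ is a
critical $n\times b$ array and $k=2b-2-n$. Corollary~\ref{c:bgs} gives
$k\ge0$. We assume throughout that
\begin{equation}\label{e:range}
b\ge500\quad\text{and}\quad k\le b/250.
\end{equation}

\begin{lemma}\label{l:critical}
The array $K$ has the following properties.
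\begin{enumerate}[\rm(a)]
\item A row that is unused by a near transversal contains all but at
  most $k$ of the symbols of that near transversal.
\item For any two rows, some near transversal uses neither of them. Each
  of the two rows has at most $2k+1$ symbols that the other lacks.
\item Each column has at most $k$ symbols that occur in no other column.
\end{enumerate}
\end{lemma}

\begin{proof}
A near transversal has $b-1$ symbols and leaves $f=n-b+1=b-1-k$ rows
unused. So (a) follows from Lemma~\ref{l:paths}(a). The first assertion
of (b) follows from Corollary~\ref{c:bgs} with $t=2$ and $m=n-2$. By
(a), the two rows then share at least $b-1-2k$ symbols. For (c), apply
Lemma~\ref{l:paths}(c) to a near transversal that misses the given
column $j$. At least $2f=n-k$ rows are each unused by some near
transversal that misses $j$. In such a row, the symbol in column $j$
must be used by that near transversal, so it occurs in another column.
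\end{proof}

We bound the number of symbols in $K$ separately for $k\ge2$ and for
$k\le1$.

\begin{lemma}\label{l:k2}
If $k\ge2$, then $K$ has fewer than $b+\lfloor k/2\rfloor(n-1)$ distinct
symbols.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of $b$ symbols in the first row. By
Lemma~\ref{l:critical}(b), at most $(2k+1)n\le5kb$ entries have symbols
outside $S_0$. Call a symbol outside $S_0$ \emph{rare} if it occurs at
most $100$ times in $K$. At most $b+kb/20$ symbols are not rare.

Suppose that some partial transversal of length $k+1$ uses only rare
symbols. Delete its rows, its columns and all entries containing its
symbols. This leaves $w=b-k-1$ columns and $2w-1$ rows. At most
$100(k+1)$ of these rows are incomplete, and each of them retains at
least $w-k-1\ge100(k+1)$ entries. So Theorem~\ref{t:abkz} completes a
transversal of $K$, which is a contradiction.

Hence a maximal partial transversal $P$ of rare symbols has length at
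most $k$. Its rows contain at most $k(2k+1)$ rare symbols. By
maximality, all other rare symbols occur only in the columns of $P$.

For each column $j$ of $P$, fix a near transversal $T_j$ that misses
$j$. By Lemma~\ref{l:critical}(a) and (b), $T_j$ uses at most $3k+1$
symbols outside $S_0$. Set aside the rare symbols that occur in a row of
$P$, are used by some $T_j$, or are confined to one column of $P$. By
Lemma~\ref{l:critical}(c), they number at most
\[
k(2k+1)+k(3k+1)+k^2\le7k^2.
\]
Every remaining rare symbol occurs at least twice. It can occur in cell
$(i,j)$ only if $j$ is a column of $P$ and $T_j$ uses row $i$, since
$T_j$ cannot be extended. There are at most $kb$ such cells. Therefore,
the number of symbols in $K$ is at most
\[
b+\frac{kb}{20}+7k^2+\frac{kb}2<b+0.6kb.
\]
The result follows, since $\lfloor k/2\rfloor\ge k/3$ and $n-1\ge1.9b$.
\end{proof}

\begin{lemma}\label{l:k1}
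If $k\le1$, then $K$ has exactly $b$ distinct symbols.
\end{lemma}

\begin{proof}
For $k=0$ this follows from Theorem~\ref{t:akz}. So let $n=2b-3$, and
suppose that rows $i$ and $i'$ have different symbol sets. Take a near
transversal $T$ that uses neither row, and let $S$ be its symbol set.

We may assume that row $i$ has two symbols outside $S$. Indeed, if
neither row does, then their symbol sets are $S\cup\{z\}$ and
$S\cup\{z'\}$, where $z\ne z'$. The entry of row $i'$ containing $z'$
lies in a covered column. Exchanging it for the entry of $T$ in that
column gives a near transversal that avoids row $i$ and two of its
symbols.

So let $(i,\alpha,z_1)$ and $(i,\beta,z_2)$ be distinct entries with
$z_1,z_2\notin S$. The columns $\alpha$ and $\beta$ are covered by $T$,
say by $(i_1,\alpha,y_1)$ and $(i_2,\beta,y_2)$. Call the rows other
than $i,i_1,i_2$ \emph{plain}. Let $K'$ be the subarray formed by the
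plain rows and the columns other than $\alpha,\beta$. It has $c=b-2$
columns and $2c-2$ rows. The rest of $T$ is a near transversal of $K'$,
with symbol set $S'=S\setminus\{y_1,y_2\}$.

No transversal of $K'$ uses all of $S'$. If one did, it would use just
one other symbol, and we could extend it to $K$ by taking one of the
pairs $(y_1,y_2)$, $(z_1,y_2)$ and $(y_1,z_2)$ in columns $\alpha$ and
$\beta$. Thus Lemma~\ref{l:paths} applies to $K'$ with $f=c-1$. Parts
(b) and (a) show that every row of $K'$ contains $S'$ and exactly one
other symbol. Replacing all of these other symbols by $*$ gives a
row-Latin array with no transversal. By Theorem~\ref{t:akz}, we can
number its columns $1,\dots,c$ so that it has $c-1$ rows of each of the
two kinds
\[
(*,s_1,\dots,s_{c-1})\qquad\text{and}\qquad(s_1,\dots,s_{c-1},*).
\]

Call a symbol \emph{outer} if it is not in $S'$, and let
$X=\{1,c,\alpha,\beta\}$. Any partial transversal that covers exactly
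$X$ using outer symbols extends to a transversal of $K$. To see this,
take $c-2$ unused plain rows and assign them to columns $2,\dots,c-1$,
with all rows of the first kind preceding those of the second kind. So
there is no such partial transversal.

Call $j\in X$ \emph{wild} if the plain rows have at least seven distinct
outer symbols in column $j$. If $j\in X$ is not wild, let $\Gamma_j$ be
the set of outer symbols that occur in column $j$ in at least four plain
rows. A plain row is \emph{typical} if, for each $j\in X$ that is not
wild, its symbol in column $j$ lies in $S'\cup\Gamma_j$. All but at most
$4\cdot6\cdot3+3=75$ rows of $K$ are typical. In particular, there are
typical rows of both kinds.

If the sets $\Gamma_j$ had distinct representatives, then we could
choose those symbols in distinct rows and then cover the wild columns
greedily with outer symbols. This is impossible. So by Hall's theorem,
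there is a minimal set $W\subseteq X$ of columns that are not wild such
that $\Gamma=\bigcup_{j\in W}\Gamma_j$ has fewer than $|W|$ members.
Minimality gives $|\Gamma|=|W|-1$. A typical row of the first kind has
distinct symbols of $\Gamma$ in all columns of $W\setminus\{c\}$, so
$c\in W$. Similarly $1\in W$. It follows that every typical row contains
all of $\Gamma$ within the columns $W$.

Suppose that $W=X$. One of the four outer symbols $y_1,y_2,z_1,z_2$ is
not in $\Gamma$. Use it to cover $\alpha$ or $\beta$ in a row that is
not plain. By the minimality of $W$, the other three columns of $X$ can
be covered using plain rows and symbols of $\Gamma$. This is a
contradiction.

Hence $W\ne X$. Let $J=\{1,\dots,c\}\cup W$ and $w=|J|$. Then
$w=|S'\cup\Gamma|$ and $b-2\le w\le b-1$. Every typical row has symbol
set $S'\cup\Gamma$ on $J$. By Lemma~\ref{l:critical}(b), every other row
lacks at most three of these symbols, so it has at least $w-5$ of them
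within $J$. Since $n\ge2w-1$, Theorem~\ref{t:abkz} with $q=75$ gives a
partial transversal that covers exactly $J$ using the symbols
$S'\cup\Gamma$. At least three typical rows remain unused, and they have
none of these symbols outside $J$. By Corollary~\ref{c:bgs}, they can
cover the remaining one or two columns. So $K$ has a transversal, which
is our final contradiction.
\end{proof}

\subsection{Square Arrays}

We now combine these lemmas with Theorem~\ref{t:sub} to obtain our
second main result.

\begin{theorem}\label{t:exact}
For all large $n$, we have $\ell_r(n)=(n-1)\lfloor n/2\rfloor+2$.
Moreover, suppose that a transversal-free $n\times n$ row-Latin array
has $\ell_r(n)-1$ distinct symbols, and let $b=\lceil n/2\rceil+1$. Then
some $b$ columns form a transversal-free array with exactly $b$ symbols,
and the other columns contain only singletons. For even $n$, the array
is the one in Proposition~\ref{p:lower}, up to permuting rows, permuting
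columns and renaming symbols.
\end{theorem}

\begin{proof}
Let $A$ be a transversal-free $n\times n$ row-Latin array with at least
$(n-1)\lfloor n/2\rfloor+1$ symbols. Apply Theorem~\ref{t:sub} with
$t=1$, and let $J_0$ be the complement of the resulting set of columns.
Then $|J_0|\le n/2+o(n)$, and at least $n^2/2-o(n^2)$ symbols occur only
in $J_0$. Hence $|J_0|=n/2+o(n)$, and only $o(n^2)$ cells in the columns
$J_0$ contain clones. Call a row or column \emph{bad} if it includes
more than $n/10$ of these cells. There are $o(n)$ bad rows and columns.
Let $J$ be the set of columns of $J_0$ that are not bad.

We claim that the columns outside $J$ cannot all be covered. Suppose
otherwise. Among the partial transversals that cover them and use only
bad rows in the columns $J$, choose $T$ to use as many bad rows as
possible. Its length is at most $n/2+o(n)$. An unused bad row would have
at least $n/2-o(n)$ symbols unused by $T$. One of them would lie in a
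column where $T$ does not use a bad row. We could insert that entry and
discard any entry of $T$ in the same column, contrary to the choice of
$T$. So $T$ uses every bad row.

The unused rows and uncovered columns therefore form a square subarray
of order at least $n/2-o(n)$, with at most $n/10$ clones of $A$ in each
row and column. By Hall's theorem, this subarray has a transversal made
of singletons of $A$. Together with $T$, it gives a transversal of $A$.
This proves the claim.

Take a minimal set of columns outside $J$ that cannot be covered. It
forms a critical $n\times b$ array $K$ for some $b\le n/2+o(n)$. Then
$k=2b-2-n$ is non-negative and $o(n)$, so (\ref{e:range}) holds. Note
that $b-\lfloor k/2\rfloor=\lceil n/2\rceil+1$. By Lemmas~\ref{l:k2}
and~\ref{l:k1}, the number of symbols in $A$ is at most
\begin{align*}
b+\lfloor k/2\rfloor(n-1)+n(n-b)
&=n^2-(n-1)\big(\lceil n/2\rceil+1\big)\\
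&=(n-1)\lfloor n/2\rfloor+1.
\end{align*}
With Proposition~\ref{p:lower}, this determines $\ell_r(n)$.

Equality requires that $k\le1$ and that every column outside $K$
contains only singletons. In that case $b=\lceil n/2\rceil+1$, and $K$
has exactly $b$ symbols. If $n$ is even, then $k=0$ and
Theorem~\ref{t:akz} determines $K$.
\end{proof}

The theorem also settles the problem for rectangles. Drisko's theorem
says that an $n\times w$ row-Latin array always has a transversal if
$w\le\lceil n/2\rceil$. The following corollary deals with all other
widths up to $n$.

\begin{corollary}
Let $n$ be large and let $\lceil n/2\rceil<w\le n$. The maximum number
of distinct symbols in a transversal-free $n\times w$ row-Latin array is
$nw-(n-1)(\lceil n/2\rceil+1)$.
\end{corollary}

\begin{proof}
For the upper bound, append $n-w$ columns of singletons and apply
Theorem~\ref{t:exact}. For the lower bound, take the first $w$ columns
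of the array in Proposition~\ref{p:lower}.
\end{proof}

\section{Small Values}\label{s:small}

Our proof of (\ref{e:main}) requires $n$ to be very large.
Table~\ref{tab:small} compares the formula with the first few values of
$\ell_r(n)$, and shows that some restriction on $n$ is needed.

\begin{table}[ht]\centering
\begin{tabular}{ccc}
\toprule
$n$ & $(n-1)\lfloor n/2\rfloor+2$ & $\ell_r(n)$\\
\midrule
2 & 3 & 3\\
3 & 4 & 4\\
4 & 8 & 8\\
5 & 10 & $\ge12$\\
\bottomrule
\end{tabular}
\caption{\label{tab:small}The formula (\ref{e:main}) and $\ell_r(n)$ for
  small orders.}
\end{table}

For $n\le4$, the lower bounds come from Proposition~\ref{p:lower} and
the upper bounds from counting. A \emph{diagonal} is a set of $n$ cells
in distinct rows and columns, and a symbol \emph{spoils} a diagonal if
it occurs on it more than once. In a transversal-free array, all $n!$
diagonals are spoilt. If there are $N$ symbols, with multiplicities
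$\mu_1,\dots,\mu_N$, then $\sum_s(\mu_s-1)=n^2-N$.

For $n\in\{2,3\}$, a symbol of multiplicity $\mu$ spoils at most $\mu-1$
diagonals, so $N\le n^2-n!=n$. For $n=4$, a symbol of multiplicity $2$,
$3$ or $4$ spoils at most $2$, $4$ or $8$ diagonals, respectively, as
one checks by considering how its occurrences are distributed among the
columns. Hence $24\le\frac83(16-N)$, and so $N\le7$.

For $n=5$, the following array has $11$ symbols:
\[
\left(\begin{array}{ccccc}
\mathtt{a}&\mathtt{b}&\mathtt{c}&\mathtt{f}&\mathtt{g}\\
\mathtt{a}&\mathtt{b}&\mathtt{c}&\mathtt{h}&\mathtt{i}\\
\mathtt{a}&\mathtt{b}&\mathtt{c}&\mathtt{j}&\mathtt{k}\\
\mathtt{b}&\mathtt{c}&\mathtt{a}&\mathtt{d}&\mathtt{e}\\
\mathtt{b}&\mathtt{c}&\mathtt{a}&\mathtt{e}&\mathtt{d}
\end{array}\right).
\]
The first three columns can only be covered by the first three rows.
What remains is a Latin square of order $2$, so there is no transversal.

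We know of no order $n\ge2$ other than $5$ for which (\ref{e:main})
fails, and it would be interesting to decide whether one exists. It also
remains open whether $n^{39/20}$ in Theorem~\ref{t:sub} can be replaced
by $O(n)$ when $t=1$. That would be a row-Latin counterpart of
Montgomery's linear bound on $\ell(n)$.

\end{document}
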